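# Survival of J/Ψ Particles at RHIC and LHC Energies: Sharp Limits Independent of Their Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive limits on the nuclear attenuation of the J/Ψ that hold whatever its internal structure and to all orders in the density of the medium. For a survival probability $S$, put $n_*(S)=4(1-\sqrt S)/(1+\sqrt S)$. If the scattering rates in two collision systems differ by at most a factor $k$, then so do their values of $n_*$. This holds for absorptive evolution and for reversible Lindblad evolution, where the dissociated pair may bind again. For any Lindblad evolution of a formed J/Ψ, $n_*$ is also bounded by the mean Glauber opacity. Both limits are optimal. They replace the inequalities of classical absorption, which fail in quantum mechanics. For $k=3$, a nuclear modification factor of 0.3 at RHIC permits at most 0.68 from surviving J/Ψ's at the LHC.

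## 1 Introduction

Two effects have shaped the study of the J/Ψ in heavy ion collisions: suppression in dense matter [1] and enhancement through charm recombination [2]. The nuclear modification factor $R_{AA}$ is larger at the LHC than at RHIC, although the LHC medium is denser. This is regarded as strong evidence for recombination [3].

Guptaroy, Sau, Biswas and Bhattacharyya [4] dispute the need for either effect. They describe data at both colliders with a sequential chain model that has no plasma, and in which the J/Ψ is not a $c\bar c$ state. Their parameters are adjusted for each system, so one system does not constrain another.

The usual reply is that a denser medium must absorb more. This is true of a classical particle. It is false for a composite quantum system, where interference can make a denser medium more transparent. Calculations with particular potentials cannot settle how large this effect may be, least of all when the structure of the particle is itself disputed.

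Our objectives are:

1. to find a parameter-free relation between J/Ψ survival in two collision systems, valid for any internal Hamiltonian;
2. to find the least survival compatible with a given absorption rate;
3. to prove that both limits are optimal and to apply them to RHIC and LHC data.

Section 2 sets out the framework, and Section 3 reviews earlier approaches. Section 4 contains the results and their proofs. Section 5 gives the conclusions.

## 2 The Working Framework: An Outline

Let $\omega$ label a trajectory: its impact parameter, production point and momentum, and the bound level $\psi$ that is followed. We write $\mathbb E$ for the average over $\omega$, which may include feed-down weights. On each trajectory the internal density matrix obeys

$$\dot\rho=-i[H(t),\rho]+\sum_j \nu_j(t)\,\mathcal D_j(t)\rho,\qquad 0\le t\le t_f, \tag{1}$$

$$\mathcal D_j\rho=\sum_a L_{ja}\,\rho\, L_{ja}^\dagger-\tfrac12\{\Gamma_j,\rho\},\qquad \Gamma_j\ge\sum_a L_{ja}^\dagger L_{ja}. \tag{2}$$

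The index $j$ labels scattering channels, with rates $\nu_j\ge0$. The coefficients are integrable in time. We work in an arbitrary finite dimension. No constant below depends on it, so the bounds pass to any convergent sequence of truncations.

The survival probability is

$$S=\mathbb E\,\langle\psi|\rho(t_f)|\psi\rangle . \tag{3}$$

We speak of a *formed* state when $\rho(0)=|\psi\rangle\langle\psi|$.

We call the evolution *reversible* if there is a time-independent matrix $\mu>0$ with three properties. It commutes with every $H(t)$, it has $\psi$ as an eigenvector, and it makes every $\mathcal D_j$ self-adjoint in the inner product

$$(X,Y)_\mu=\mathrm{Tr}\,(X^\dagger\mu^{-1/2}Y\mu^{-1/2}).$$

This covers three standard cases:

- **Pure loss**, $L_{ja}=0$, with $\mu=1$. The part of any Lindblad evolution in which no jump occurs is of this kind.
- **Hermitian jump operators**, with $\mu=1$. This includes stochastic potentials with singlet–octet transitions in both directions [5].
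- **Quantum detailed balance** at a fixed temperature $T$, in the inner product above, with $\mu=e^{-H/T}$.

Suppose that the initial ensemble has no coherence between the followed level and the other states, as in transport models. Linearity and positivity then give

$$R_{AA}=c\,S+G,\qquad G\ge0. \tag{4}$$

Here $S$ refers to formed states, $c$ is the initial-state production factor, and $G$ counts J/Ψ's of any other origin.

If the initial state is instead a coherent precursor $\phi$, with $p=|\langle\psi|\phi\rangle|^2$ and $\psi$ stationary under $H$, the attenuation factor is $S/p$.

The results are simplest in terms of the decreasing function

$$n_*(S)=4\,\frac{1-\sqrt S}{1+\sqrt S}. \tag{5}$$

It agrees with $-\ln S$ through second order in $1-S$.

## 3 Some Earlier Approaches: Brief Outlines

### 3.1 The Sequential Chain Model

Ref. [4] uses spectra proportional to a power of $p_T$ times a Gaussian. The nuclear factor contains $1/[1+a'(A^{1/3}+B^{1/3})]$, with $a'$ adjustable. The resulting $R_{AA}$ is $0.42\,p_T^{0.35}$ for Cu+Cu and $0.36\,p_T^{0.16}$ for Au+Au. Both the coefficient and the exponent depend on choices made separately for each system.

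### 3.2 Rate Equations

Comover and transport models [6, 7] use $S=\mathbb E\,e^{-n}$, where the opacity $n$ is the integrated dissociation rate. Jensen's inequality gives $S\ge e^{-\mathbb En}$. If the rates of two systems agree within a factor $k$, it also gives $S_1^k\le S_2\le S_1^{1/k}$. If system 2 is everywhere denser, then $S_2\le S_1$.

### 3.3 Colour Filtering and Open Quantum Systems

Quantum propagation has been solved for frozen dipoles [8], including double colour filtering [9]. It has also been solved for an oscillator potential [10] and for two coupled channels [11]. Current work derives Lindblad equations from QCD and solves them numerically for chosen potentials [3, 12, 13].

The inequalities of Section 3.2 do not hold in this setting. As an example, take two levels with $\psi=(1,0)$ and two thin layers. Each layer multiplies the component along $(\sqrt3/2,1/2)$ by $1-\epsilon$, and the levels acquire a relative phase $\pi$ between the layers. The survival amplitude is

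$$1-\tfrac32\epsilon+\tfrac38\epsilon^2 .$$

It vanishes at $\epsilon=2-2/\sqrt3$, where the opacity is finite. Its modulus then grows again as the layers become darker.

### 3.4 Related General Bounds

Quantum speed limits for open systems [14] bound the decay of a state through norms of the generator. Our floor needs only the expectation value of the loss rate.

The closest precedent for a comparison of two media is the work of Mitchison and Massar on distinguishing semi-transparent objects [15]. Section 4.2 adapts their overlap argument, which concerns pure loss.

The analytic background is the Schwarz–Pick lemma and the Livšic–Potapov theory of dissipative evolutions [16]. In particular, the one-level case of Eq. (13) is a form of Julia's boundary lemma. To our knowledge, the comparison law with rebinding and the optimal limits on J/Ψ survival have not been given before.

## 4 The Results

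### 4.1 Comparison of Two Collision Systems

**Result 1.** *Let two systems have the same distribution of $\omega$ and, for each $\omega$, the same $H$, $\mathcal D_j$, $\psi$, $\rho(0)$ and $t_f$. Let the evolution be reversible. Let the state be formed, or else let $\mu=1$ and $\rho(0)$ be arbitrary. Suppose that, for all $j$, $t$ and $\omega$,*

$$k^{-1}\nu_j^{(1)}\le\nu_j^{(2)}\le k\,\nu_j^{(1)} .$$

*Then*

$$k^{-1}n_*(S_1)\le n_*(S_2)\le k\,n_*(S_1). \tag{6}$$

The ratio of the rates may vary with time, trajectory and channel. The proof uses the following lemma.

**Lemma.** *Let $F$ be holomorphic with $|F|\le1$ in the strip $|\mathrm{Im}\,u|<\pi/4$, and let $F\ge0$ on the real axis. Then, for real $u$ and $u'$,*

$$n_*(F(u))\le e^{2|u-u'|}\,n_*(F(u')).$$

*Proof.* We may take $F$ nonconstant, so that $|F|<1$. Fix a real $u_0$ with $f_0=F(u_0)>0$. The function $f(x)=F(u_0+\operatorname{artanh}x)$ maps the unit disc into itself. By the Schwarz lemma,

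$$\frac{f(x)-f_0}{1-f_0f(x)}=x\,g(x),\qquad |g|\le1,\qquad s:=g(0)=\frac{F'(u_0)}{1-f_0^2}.$$

The function $g$ is real on $(-1,1)$. Replacing $f(x)$ by $f(-x)$ if necessary, we may assume $s\ge0$.

For $0<x<1$, the inequality $f(-x)\ge0$ gives $x\,g(-x)\le f_0$. The Schwarz–Pick lemma gives $g(-x)\ge(s-x)/(1-sx)$. Hence

$$\frac{x(s-x)}{1-sx}\le f_0 .$$

Choosing $x=\sqrt{f_0}$ yields $s\le2\sqrt{f_0}/(1+f_0)$. Therefore

$$|F'|\le2\sqrt F\,(1-F) \tag{7}$$

at every real point where $F>0$. Since

$$\frac{d}{du}\ln n_*(F)=-\frac{F'}{\sqrt F\,(1-F)},$$

this derivative has modulus at most 2. The zeros of $F$ are isolated, and $\ln n_*(F)$ is continuous across them. Integration proves the lemma. ∎

*Proof of Result 1.* Take $k>1$ and continue the rates to complex values:

$$\nu_j(u)=\nu_j^{(1)}\left(\nu_j^{(2)}/\nu_j^{(1)}\right)^{2u/\ln k}.$$

Set $\nu_j(u)=0$ where both rates vanish. Then $u=0$ gives system 1, and $u=\frac12\ln k$ gives system 2. Also $|\arg\nu_j(u)|\le2|\mathrm{Im}\,u|$, so $\mathrm{Re}\,\nu_j(u)\ge0$ in the strip. The Dyson series shows that the solution $\rho_u(t)$ of Eq. (1) is holomorphic in $u$.

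Each $\mathcal D_j$ is self-adjoint and generates a bounded semigroup, so $(X,\mathcal D_jX)_\mu\le0$. The map $-i[H,\cdot\,]$ is anti-self-adjoint because $H$ commutes with $\mu$. In the strip we therefore have

$$\frac{d}{dt}\|\rho_u\|_\mu^2=2\sum_j\mathrm{Re}\,\nu_j(u)\,(\rho_u,\mathcal D_j\rho_u)_\mu\le0 .$$

Write $\mu\psi=m\psi$. For any $X$,

$$|\langle\psi|X|\psi\rangle|\le m^{1/2}\|X\|_\mu .$$

Both allowed kinds of initial state satisfy $\|\rho(0)\|_\mu\le m^{-1/2}$. Thus

$$F(u)=\mathbb E\langle\psi|\rho_u(t_f)|\psi\rangle$$

is holomorphic and bounded by 1 in the strip. For real $u$ the rates are nonnegative, so $F(u)$ is a probability. The lemma, applied at $0$ and $\frac12\ln k$, gives Eq. (6). ∎

Solving Eq. (6) for $S_2$ gives the ceiling

$$S_2\le U_k(S_1):=\left(\frac{\sqrt{S_1}+\beta}{1+\beta\sqrt{S_1}}\right)^2,\qquad \beta=\frac{k-1}{k+1}. \tag{8}$$

If all rates are proportional to a density parameter $z$, letting $k\to1$ gives

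$$\left|\frac{dS}{d\ln z}\right|\le\sqrt S\,(1-S)\le\frac{2}{3\sqrt3}\approx0.385. \tag{9}$$

The classical maximum is $1/e\approx0.368$. Interference can therefore reverse the trend with density, but it cannot imitate a sharp threshold.

Reversibility cannot simply be dropped. Let $\psi$ be emptied in a first stage and refilled in a second through a one-way chain of $M$ steps. The return probability is then a Poisson tail. It rises from near 0 to near 1 under a relative change of the rates of order $M^{-1/2}$.

### 4.2 Medium-Dependent Potentials

For pure loss we can let the Hamiltonians differ, and we can replace the uniform bound on the rates by an average. In this subsection $\Gamma_i$ is the total loss operator of system $i$, and

$$\dot\phi_i=(-iH_i-\tfrac12\Gamma_i)\phi_i,$$

with a common normalized initial state. Let $\lambda(t,\omega)\ge1$ satisfy, for all vectors $x$ and $y$,

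$$\left|\langle x|\tfrac12(\Gamma_1+\Gamma_2)+i(H_2-H_1)|y\rangle\right|\le\lambda\,\|\Gamma_1^{1/2}x\|\,\|\Gamma_2^{1/2}y\| .$$

Put

$$r_i=\langle\phi_i|\Gamma_i|\phi_i\rangle,\qquad \ell_i=\mathbb E\!\int r_i\,dt,\qquad \Lambda^2=\ell_1^{-1}\,\mathbb E\!\int\lambda^2r_1\,dt,$$

and assume $\ell_1>0$. Thus $\Lambda$ is the root mean square of $\lambda$ over the absorption events of system 1.

**Result 2.** *Eq. (6) holds with $k=(\Lambda+\sqrt{\Lambda^2-1})^2$.*

*Proof.* Differentiating the overlap gives $|\partial_t\langle\phi_1|\phi_2\rangle|\le\lambda\sqrt{r_1r_2}$. By the Cauchy–Schwarz inequality, at time $t_f$,

$$\mathbb E\,|1-\langle\phi_1|\phi_2\rangle|\le\Lambda\sqrt{\ell_1\ell_2}.$$

Write $\phi_i(t_f)=a_i\psi+\chi_i$ with $\chi_i\perp\psi$, and put $q_i=\mathbb E\|\chi_i\|^2$. Then $S_i=\mathbb E|a_i|^2$ and $\ell_i+q_i=1-S_i$. Using $\Lambda\ge1$,

$$1-\sqrt{S_1S_2}\le\mathbb E|1-\bar a_1a_2|\le\Lambda\sqrt{\ell_1\ell_2}+\sqrt{q_1q_2}\le\Lambda\sqrt{(1-S_1)(1-S_2)} .$$

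Here $S_1<1$, so this inequality forces $S_2<1$. With $\sqrt{S_i}=\tanh u_i$, it reads $\cosh(u_1-u_2)\le\Lambda$. Since $n_*(S_i)=4e^{-2u_i}$, the result follows. ∎

For the dipole potential $(\gamma-i\kappa)r^2/2$ of Ref. [12], one may take

$$\lambda=\frac{|\kappa_1+\kappa_2+i(\gamma_2-\gamma_1)|}{2\sqrt{\kappa_1\kappa_2}} . \tag{10}$$

The vacuum potential does not enter.

### 4.3 The Least Survival at a Given Opacity

We return to a single system, with no assumption of reversibility. Put $\Gamma=\sum_j\nu_j\Gamma_j$, let $U(t)$ be the evolution generated by $H$, and put $\tilde\Gamma=U^\dagger\Gamma U$. Define $V$ by

$$\dot V=-\tfrac12\tilde\Gamma V,\qquad V(0)=1.$$

Expanding Eq. (1) in the number of jumps gives a sum of positive terms. Keeping the first, we have at time $t_f$

$$\rho(t_f)\ge UV\rho(0)V^\dagger U^\dagger . \tag{11}$$

Choose any subspace $E$ of states of interest, with projector $P$. On $E$ define the transmission matrix $\mathcal A$ and the opacity matrix $N$ by

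$$\mathcal A=PV(t_f)P,\qquad N=\int_0^{t_f}P\tilde\Gamma P\,dt,$$

and put $\Theta=N(4+N)^{-1}$.

**Result 3.** *Whatever the states outside $E$ and their couplings,*

$$\mathcal A=1-\Theta-\Theta^{1/2}C\,\Theta^{1/2}\quad\text{with }\|C\|\le1. \tag{12}$$

*Proof.* Put $X=1-\mathcal A$. For $x,y\in E$ we have

$$\langle x|X|y\rangle=\tfrac12\int\langle x|\tilde\Gamma V|y\rangle\,dt,$$

$$\int\|\tilde\Gamma^{1/2}Vy\|^2dt=\|y\|^2-\|V(t_f)y\|^2\le\|y\|^2-\|\mathcal Ay\|^2 .$$

The Cauchy–Schwarz inequality gives

$$|\langle x|X|y\rangle|^2\le\tfrac14\langle x|N|x\rangle\,\langle y|1-\mathcal A^\dagger\mathcal A|y\rangle .$$

Suppose first that $N$ is invertible. Choosing $x=N^{-1}Xy$ gives

$$4X^\dagger N^{-1}X\le X+X^\dagger-X^\dagger X .$$

Since $\Theta^{-1}=1+4N^{-1}$, this is $X^\dagger\Theta^{-1}X\le X+X^\dagger$. Equivalently,

$$(X-\Theta)^\dagger\Theta^{-1}(X-\Theta)\le\Theta,$$

which is Eq. (12). For singular $N$, apply the argument to $N+\epsilon$ and take a convergent subsequence of the matrices $C$ as $\epsilon\to0$. ∎

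Now let $\psi$ be an eigenvector of every $H(t)$, and let the initial state be a precursor $\phi$ with a fixed overlap $p>0$. Define

$$n_x=\int\langle x|\tilde\Gamma|x\rangle\,dt,\qquad \bar n_x=\mathbb E\,n_x,\qquad \theta(n)=\frac{n}{4+n}.$$

Thus $n_\psi$ is exactly the opacity used in the rate equation.

Take $E=\mathrm{span}(\psi,\phi)$. Concavity of $\theta$ gives $\langle x|\Theta|x\rangle\le\theta(n_x)$ for unit vectors $x\in E$. Each of the last two terms of Eq. (12) therefore contributes at most $\sqrt{\theta(n_\psi)\theta(n_\phi)}$ to the modulus of $\langle\psi|\mathcal A|\phi\rangle$. By Eq. (11), the attenuation factor on one trajectory is at least

$$\left[1-2\sqrt{\theta(n_\psi)\theta(n_\phi)/p}\,\right]_+^2,$$

where $[x]_+=\max(x,0)$. This expression is jointly convex in $(n_\psi,n_\phi)$, because the geometric mean of nonnegative concave functions is concave. Jensen's inequality then gives

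$$\frac Sp\ge\left[1-2\sqrt{\frac{\theta(\bar n_\psi)\,\theta(\bar n_\phi)}{p}}\,\right]_+^2 .$$

For a formed state, $\phi=\psi$ and $p=1$, this becomes

$$S\ge\left[\frac{4-\bar n_\psi}{4+\bar n_\psi}\right]_+^2,\qquad\text{that is,}\qquad n_*(S)\le\bar n_\psi . \tag{13}$$

At small opacity $n$ the logarithm of this floor is $-n-n^3/48-\cdots$. Its largest distance below $e^{-n}$ is about 0.03, reached near $n=2.8$. Quantum effects can thus deepen the suppression of a formed J/Ψ only slightly.

### 4.4 Optimality

**Result 4.** *For any $N>0$, every matrix of the form (12) is a limit of transmission matrices with opacity matrix $N$. Eq. (13) and both sides of Eq. (6) are optimal. This remains true when the rates of system 2 are a constant multiple, at least 1, of those of system 1.*

*Proof.* Set $t_f=1$ and $w=N/2$. Take finitely many copies of $E$, labelled by $\alpha$, with energies $\varepsilon_\alpha$ and coupling matrices $g_\alpha\ge0$. The physical copy has $\varepsilon_0=0$ and $g_0=w$.

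Let $b$ map $(x_\alpha)$ to $\sum_\alpha g_\alpha^{1/2}x_\alpha$. Take pure loss with $\Gamma=2z\,b^\dagger b$, so that the opacity matrix is $zN$.

For $v\in E$, put $b(t)=be^{-iHt}$ and $y(t)=b(t)V(t)v$. The equation for $V$ becomes

$$y+z\mathcal Ky=w^{1/2}v,\qquad (\mathcal Ky)(t)=\int_0^t\sum_\alpha g_\alpha e^{-i\varepsilon_\alpha(t-s)}y(s)\,ds,$$

and $Xv=z\,w^{1/2}\int_0^1y\,dt$. In $L^2(0,1)$ we have

$$\mathrm{Re}\,(y,\mathcal Ky)=\tfrac12\Big\|\int_0^1 b(t)^\dagger y(t)\,dt\Big\|^2\ge0,$$

so $\|(1+z\mathcal K)^{-1}\|\le1$.

Let $Z=Z_0+i(Y_+-Y_-)$, with $Z_0,Y_\pm\ge0$. Every matrix with nonnegative Hermitian part has this form. Choose the additional copies as follows:

- energies $2\pi m$ for $0<|m|\le M$, with coupling $w$;
- energies $2\pi m$ for $|m|\le M$, with coupling $2Z_0$;
- energies $\mp2\pi m$ for $1\le m\le M$, with couplings $(2\pi m/M)\,Y_\pm$.

On constant functions, $\mathcal K$ then acts as multiplication by

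$$(w+2Z_0)\Big(t+\sum_{m=1}^M\frac{\sin2\pi mt}{\pi m}\Big)+\frac iM\sum_{m=1}^M\Big[Y_+(1-e^{2\pi imt})-Y_-(1-e^{-2\pi imt})\Big].$$

As $M\to\infty$, the sine series tends to $\frac12-t$ in $L^2$. The averaged exponentials have norm $M^{-1/2}$. The whole expression therefore tends to $w/2+Z$. The bound on $(1+z\mathcal K)^{-1}$ then shows that $y$ tends to the constant $(1+zw/2+zZ)^{-1}w^{1/2}v$. Hence

$$X\to z\,w^{1/2}\,(1+zw/2+zZ)^{-1}\,w^{1/2}. \tag{14}$$

At $z=1$ the inverse of this limit is $\frac12\Theta^{-1}+w^{-1/2}Zw^{-1/2}$. Conversely, if $\|C\|<1$ in Eq. (12), then $X$ is invertible and $X^{-1}+(X^{-1})^\dagger\ge\Theta^{-1}$. So $X$ has the form (14) for some admissible $Z$. The case $\|C\|=1$ follows by taking limits.

Finally, take $\dim E=1$ and $Z=0$. Then

$$S(z)\to\left(\frac{4-zN}{4+zN}\right)^2,\qquad n_*(S(z))\to\min\Big(zN,\frac{16}{zN}\Big).$$

The branch $zN\le4$ saturates Eq. (13) and the right side of Eq. (6). The branch $zN\ge4$ saturates the left side of Eq. (6). Every $S_1\in(0,1)$ occurs on each branch. ∎

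These examples are not proposed as models of charmonium. They show that any stronger limit needs additional information about its structure.

### 4.5 The Nuclear Modification Factor at RHIC and LHC

**Nuclear absorption.** For uniform spheres of radius $r_0A^{1/3}$, the mean path from the production point to the surface is three quarters of the radius. For minimum-bias collisions this gives

$$\bar n_\psi=\frac{9\,\sigma_{\rm abs}}{16\pi r_0^2}\,(A^{1/3}+B^{1/3}).$$

Eq. (13) then bounds the attenuation of a formed state in terms of its cross-section alone, with no adjustable $a'$.

For head-on symmetric collisions the mean path is four fifths of the radius. With $r_0=1.2$ fm, Au+Au has $\bar n_\psi=0.154$ per mb. Since $n_*(0.3)=1.17$, nuclear absorption alone can give $S=0.3$ only if $\sigma_{\rm abs}\gtrsim7.6$ mb, whatever the level spectrum.

**Energy dependence.** Let system 1 be central Au+Au at RHIC and system 2 be central Pb+Pb at the LHC. We treat their geometries as equal. In Eq. (4) we assume $c_2\le c_1\le1$, so that initial-state suppression is at least as strong at the LHC. Any further incoherent loss at the LHC can be included in $c_2$.

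The function $U_k(x)$ increases, while $U_k(x)/x$ decreases. Hence

$$c_2S_2\le c_1U_k(S_1)\le U_k(c_1S_1)\le U_k(R_1),$$

and so

$$G_2\ge R_2-U_k(R_1). \tag{15}$$

The table gives $U_k(R_1)$, the largest possible contribution of survivors at the LHC.

| $R_1$ | $k=2$ | $k=3$ | $k=4$ | $k=5$ |
|---|---|---|---|---|
| 0.2 | 0.46 | 0.60 | 0.68 | 0.74 |
| 0.3 | 0.56 | 0.68 | 0.75 | 0.79 |
| 0.4 | 0.64 | 0.74 | 0.80 | 0.84 |

The central charged multiplicity grows by a factor of about 2.8 between 200 GeV and 5.02 TeV [17]. For rates proportional to the density, this suggests $k\approx3$. The value of $k$ is a physical input, not a consequence of the proofs.

At midrapidity, PHENIX finds $R_1$ below 0.3 in the most central collisions [18]. The LHC value is about 0.8 to 1 [7, 19]. This lies above the ceiling of 0.68, and above 0.74 if $R_1$ is raised to 0.4 to allow for its errors. With $R_1=0.3$, survival alone would need $k\ge5.2$ to reach 0.8 and $k\ge11$ to reach 0.9. These comparisons use central values, and we assign them no statistical significance.

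At forward rapidity the values are about 0.2 [18] and 0.65 [20]. The classical rule $S_2\le S_1$ fails by a factor of three. The optimal quantum ceiling of 0.60, however, is within the errors of the data. The $p_T$-integrated forward comparison is therefore not decisive unless something is assumed about the structure of the J/Ψ.

Eq. (15) also requires the incoherent initial ensemble of Eq. (4). For a coherent precursor, Eq. (6) applies to $p$ times the attenuation factor, and is weaker. At $p=1/2$, for example, a rise from 0.3 to 0.9 is excluded only for $k$ below about 2.2.

## 5 Summary and Outlook

Three things have been established.

(i) J/Ψ survival in two collision systems obeys the parameter-free relation (6). It holds for any internal Hamiltonian and allows reversible rebinding. For pure loss it extends to medium-dependent potentials.

(ii) The opacity matrix confines the transmission amplitudes to the ball (12), and no smaller closed set will do. For a formed state this gives the optimal floor (13).

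(iii) For formed states and $k\approx3$, the midrapidity rise of $R_{AA}$ from RHIC to the LHC exceeds, at central values, what survival can produce. The forward $p_T$-integrated rise does not clearly do so.

The descriptions of $R_{AA}$ in Ref. [4] are adjusted system by system. The limits obtained here connect the systems, and they apply equally to a $c\bar c$ state and to the alternative constituents proposed there. Under the stated assumptions, a new picture of the particle cannot remove the need for an additional source of J/Ψ's at the LHC.

We have not derived the $p+p$ spectra, and we have not treated non-Markovian media. The limits apply to individual $p_T$ and rapidity bins when migration between bins is negligible. A comparison at low $p_T$, where the LHC value is largest, should give the strongest test.
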